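# Cutting ears: a short proof of Ovsienko's theorem on 3d-dissections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ovsienko described, in terms of dissections of polygons, the sequences of positive integers $a_i$ for which the product of the matrices $\begin{pmatrix}a_i&-1\\1&0\end{pmatrix}$ is $\pm\mathrm{Id}$ or a square root of $-\mathrm{Id}$. We give a self-contained proof of the whole theorem. It uses one computation, a table of three $2\times2$ matrices, and one geometric operation, gluing a polygon onto a side.

## 1. The theorem and its history

A *sequence* is a finite nonempty list of positive integers, and $1^r$ denotes a run of $r\ge0$ ones. Put

$$
A(x)=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad M(a_1,\dots,a_n)=A(a_n)\cdots A(a_1).
$$

Ovsienko's Problems I, II and III are the equations $M(a)=\mathrm{Id}$, $M(a)=-\mathrm{Id}$ and $M(a)^2=-\mathrm{Id}$.

A *3d-dissection* divides a convex polygon by noncrossing diagonals (possibly none) into *cells* whose numbers of vertices are multiples of 3. Only the cyclic order of the vertices matters. The *quiddity* lists, in this order, the number of cells at each vertex.

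A dissection of a $2n$-gon is *centrally symmetric* if it is invariant under $i\mapsto i+n$. Its quiddity then has the form $(a,a)$, and $a$ is called a *half-quiddity*. A *diameter* is a diagonal $\{i,i+n\}$.

**Theorem** (Ovsienko [O, Theorem 1]). *Let $a$ be a sequence.*

*(i) $M(a)=\pm\mathrm{Id}$ if and only if $a$ is the quiddity of a 3d-dissection. In that case $M(a)=(-1)^{e+1}\mathrm{Id}$, where $e$ is the number of cells with an even number of vertices.*

*(ii) $M(a)^2=-\mathrm{Id}$ if and only if $a$ is a half-quiddity of a centrally symmetric 3d-dissection whose quiddity solves Problem II. The dissection can be chosen to contain a diameter.*

The sign rule is stated in [O] just after Theorem 1. The statement about a diameter is a small addition.

### The known proof

Conway and Coxeter [CC] treated triangulations by cutting off one triangle at a time. This does not suffice in general: the solution $(2,1^4,2,1^4)$ has no triangle to cut off. Ovsienko therefore uses two surgeries on cyclic sequences:

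$$
(\alpha)\quad (x,y)\mapsto(x+1,1,y+1),\qquad\qquad (\beta)\quad (x'+x''-1)\mapsto(x',1,1,x'').
$$

His proof has four steps.

1. He computes the effect of both surgeries on $M$ and examines short sequences.
2. He shows, from the growth of a linear recurrence, that every solution contains a 1.
3. A case analysis and an induction show that the surgeries generate all solutions of Problems I and II [O, Theorem 2].
4. A second induction realizes the surgeries on dissections. For $(\beta)$, one selects a cell at a vertex, splits the vertex in two, shares its diagonals between the copies, and inserts two more vertices into that cell.

For (ii), [O] says only that the proof is similar. Applying (i) to $(a,a)$ is not enough, because a dissection with a symmetric quiddity need not be symmetric (Klimenko's example [O, §3.3]).

The theorem is restated in [MO] and [CO], and the same proof of (i) is summarized in [M, §3]. I know of no different proof in the literature.

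### What is new

The new step is to read a sequence in blocks $(1^r,x)$ instead of entry by entry. After one fixed conjugation, the matrix of a block with $x\ge2$ is nonnegative up to sign, unless $r\equiv1\pmod3$. In that exceptional case the block marks a whole cell that can be cut off.

This removes the surgery $(\beta)$, the vertex splitting, the recurrence, the separate check of short sequences and the intermediate Theorem 2 of [O]. A cell, once placed, is never altered. The same table gives the gluing identity, the existence of a cell to cut off, and the base cases of both parts. Part (ii) therefore needs no further algebra.

Three ingredients are borrowed. Cutting ears is the strategy of [CC]. Identity (3) below is a case of the known rule for gluing quiddities (see [C]). The use of positivity comes from the classical proof that $\mathrm{PSL}(2,\mathbb Z)\cong\mathbb Z/2*\mathbb Z/3$ (see [A] for a version). No result from these sources is assumed.

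## 2. The proof

Rotating $a$ cyclically conjugates $M(a)$. So all conditions in the Theorem are invariant under rotation, and we rotate freely. By the Cayley–Hamilton theorem, $M(a)^2=-\mathrm{Id}$ if and only if $\operatorname{tr}M(a)=0$.

### The table

Let $T=\begin{pmatrix}1&1\\0&1\end{pmatrix}$, so that $TA(x)=A(x+1)$. For $r\ge0$ and $x\ge1$, put

$$
B_r(x)=T^{-1}M(1^r,x)\,T=A(x-1)A(1)^r\,T .
$$

Since $A(1)^3=-\mathrm{Id}$, we have $B_{r+3}(x)=-B_r(x)$. Multiplying out gives

$$
B_0(x)=\begin{pmatrix}x-1&x-2\\1&1\end{pmatrix},\quad
B_1(x)=\begin{pmatrix}x-2&-1\\1&0\end{pmatrix},\quad
B_2(x)=-\begin{pmatrix}1&x-1\\0&1\end{pmatrix}.\tag{1}
$$

### Ears

Gluing a $3d$-gon onto the side between the first two vertices of a dissected polygon changes the quiddity by

$$
b=(x,y,c)\ \longmapsto\ a=(x+1,\,1^{3d-2},\,y+1,\,c),\tag{2}
$$

where $c$ is the possibly empty list of remaining entries. We say that an arbitrary sequence *has an ear* if some rotation of it has the form of $a$ in (2), with $x,y,d\ge1$.

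By (1), $B_1(y+1)=A(y-1)$. Hence

$$
M(1^{3d-2},y+1)\,T=T\,B_{3d-2}(y+1)=(-1)^{d-1}A(y).
$$

Multiply on the right by $A(x)$ and on the left by $M(c)$, which is $\mathrm{Id}$ if $c$ is empty. For any two sequences related by (2), we get

$$
M(a)=(-1)^{d-1}M(b).\tag{3}
$$

**Ear Lemma.** *Let $a$ be a sequence with no ear. If $M(a)=\pm\mathrm{Id}$, then $a=(1^{3d})$ for some $d\ge1$. If $\operatorname{tr}M(a)=0$, then $a$ is a rotation of $(1^{3d-2},2)$ for some $d\ge1$.*

*Proof.* Suppose that $k\ge2$ entries of $a$ exceed 1. Rotate so that

$$
a=(1^{r_1},x_1,\dots,1^{r_k},x_k),\qquad x_j\ge2,\quad r_j\ge0 .
$$

No $r_j$ is congruent to 1 modulo 3, since otherwise $x_{j-1},1^{r_j},x_j$ would give an ear (with $x_0=x_k$). So, by (1), every factor of

$$
T^{-1}M(a)\,T=B_{r_k}(x_k)\cdots B_{r_1}(x_1)
$$

has the form $\pm(\mathrm{Id}+N)$, where $N$ is a nonzero matrix with nonnegative entries. Expanding shows that the product has the same form. It is therefore neither $\pm\mathrm{Id}$ nor traceless.

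Thus, under either hypothesis, at most one entry exceeds 1. Then $a$ is a rotation of some $(1^r,x)$ with $x\ge1$, and $M(a)$ is conjugate to $B_r(x)$. By (1), this matrix is $\pm\mathrm{Id}$ only when $r\equiv2\pmod 3$ and $x=1$. It is traceless only when $r\equiv1\pmod 3$ and $x=2$. ∎

### From matrices to dissections

Suppose that $M(a)=\pm\mathrm{Id}$ (case (i)) or $M(a)^2=-\mathrm{Id}$ (case (ii)). We construct the dissection by induction on the length of $a$.

If $a$ has no ear, apply the Ear Lemma.

- In case (i), $a=(1^{3d})$ is the quiddity of an undivided $3d$-gon.
- In case (ii), $(a,a)$ is a rotation of $(1^{3d-2},2,1^{3d-2},2)$. This is the quiddity of a polygon cut by a diameter into two $3d$-gons.

If $a$ has an ear, rotate it into the form (2). The sequence $b$ is shorter than $a$ and has length $m\ge2$. By (3), it falls under the same case as $a$, so the induction hypothesis applies to it.

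- In case (i), take a 3d-dissection with quiddity $b$ and glue a $3d$-gon onto the side $\{1,2\}$. The new quiddity is $a$.
- In case (ii), take a centrally symmetric 3d-dissection with a diameter and with quiddity $(b,b)$. Glue a $3d$-gon onto each of the opposite sides $\{1,2\}$ and $\{m+1,m+2\}$. The result is centrally symmetric, still has a diameter, and has quiddity $(a,a)$.

In case (ii), the quiddity solves Problem II because $M(a,a)=M(a)^2$.

### From dissections to matrices

Let $a$ be the quiddity of a 3d-dissection. We show that $M(a)=(-1)^{e+1}\mathrm{Id}$ by induction on the number of cells. For a single $3d$-gon, $M(a)=A(1)^{3d}=(-1)^d\,\mathrm{Id}$, as required.

Otherwise, among all polygons cut off by a diagonal of the dissection, choose one with the fewest vertices. It contains no further diagonal of the dissection, so it is a cell, say a $3d$-gon. Removing it leaves a 3d-dissection whose quiddity $b$ is related to $a$ by (2), after rotation. The sign in (3) is $-1$ exactly when $3d$ is even, which completes the induction and proves (i).

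Finally, if a quiddity $(a,a)$ solves Problem II, then $M(a)^2=M(a,a)=-\mathrm{Id}$. This completes (ii). ∎

**Example.** The proof allows ears to be cut in any order. For the half-quiddity in [O, Example 1.2], cutting the ears shown in bold (the second wraps around) gives

$$
(3,\mathbf{2,1,2},1,2,1)\ \to\ (\mathbf 3,1,1,1,\mathbf{2,1})\ \to\ (2,1,1,1,1).
$$

Reversing the steps, we start from two hexagons sharing a diameter and glue on two opposite pairs of triangles.

## 3. Two by-products

Neither result in this section is needed for the Theorem. First, Ovsienko's surgery theorem follows, in a slightly stronger form.

**Corollary** (cf. [O, Theorem 2]). *Up to rotation, the solutions of Problems I and II are exactly the sequences obtained from $(1,1,1)$ by $(\alpha)$ and $(\beta)$. The number of uses of $(\beta)$ is odd for Problem I and even for Problem II. Only the special case $(1)\mapsto(1^4)$ of $(\beta)$ is needed.*

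*Proof.* By (3) with $d=1$, the surgery $(\alpha)$ preserves $M$ up to conjugacy. By (1), $M(1,1,x'')=-T^{x''-1}$. So $M(x',1,1,x'')=-A(x'+x''-1)$, and $(\beta)$ changes the sign of $M$. Since $M(1,1,1)=-\mathrm{Id}$, the surgeries produce solutions, with the stated parity.

Conversely, by the Ear Lemma and (3), every solution comes from some $(1^{3d})$ by rotations and moves (2). Repeating $(1)\mapsto(1^4)$ produces $(1^{3d})$ from $(1,1,1)$. Repeating it after $(\alpha)$ produces the move (2) for any $d$. ∎

Second, the proof shows that the number 3 enters only as the order of $A(1)$ up to sign. The following extension is to Holm and Jørgensen's theorem on $p$-angulations [HJ] what part (i) is to the Conway–Coxeter theorem. I have not seen it stated elsewhere.

**Proposition.** *Let $p\ge3$ be an integer and $\lambda=2\cos(\pi/p)$. A sequence $a$ satisfies $A(\lambda a_n)\cdots A(\lambda a_1)=\pm\mathrm{Id}$ if and only if it is the quiddity of a dissection in which the number of vertices of every cell is a multiple of $p$.*

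*Proof.* Now put $T=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}$ and $L=A(\lambda)$, so that $A(\lambda x)=T^{x-1}L$. The numbers $s_k=\sin(k\pi/p)/\sin(\pi/p)$ satisfy $s_{k+1}=\lambda s_k-s_{k-1}$. Induction on $k$ gives

$$
L^kT=\begin{pmatrix}s_{k+1}&s_{k+2}\\ s_k&s_{k+1}\end{pmatrix}.
$$

In particular, $L^p=-\mathrm{Id}$ and $L^{p-1}T=A(0)$. The block matrices become $B_r(x)=T^{x-2}L^{r+1}T$, and they have three properties.

- If $r=pd-2$, then $B_r(x)=(-1)^{d-1}A(\lambda(x-2))$.
- If $r\not\equiv-2\pmod p$ and $x\ge2$, then $B_r(x)=\pm(\mathrm{Id}+N)$ with $N$ nonzero and nonnegative. Indeed, for $0\le k\le p-2$ we have $s_{k+1}\ge1$, while $s_k$ and $s_{k+2}$ are nonnegative and not both zero.
- If $B_r(x)=\pm\mathrm{Id}$, then its lower left entry $s_{r+1}$ vanishes, so $p$ divides $r+1$. Then $B_r(x)=\pm T^{x-1}$, so $x=1$.

These are the only properties of the table used for part (i). That proof therefore applies with $pd$ in place of $3d$. ∎
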